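\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\size}{size}

\begin{document}

\begin{frontmatter}

\title{Almost-Natural Proofs at the Razborov--Rudich Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If hard pseudorandom number generators exist, then by the theorem of Razborov and Rudich, no constructive property of density $2^{-poly(n)}$ is useful against $P/poly$. Chow showed under the same assumption that some constructive property of density $2^{-q(n)}$ separates $NP$ from $P/poly$, for a certain quasi-polynomial~$q$.

Our main result is that $q$ can be \emph{any} explicit superpolynomial function, provided that the test for the property receives $(\log\log N)^{O(1)}$ bits of advice on truth tables of length $N=2^n$. This density cannot be improved. More precisely, we prove a trade-off in which each bit of advice halves~$q$, and whose advice-free case is Chow's theorem with a smaller exponent. With $o(\log N)$ bits of advice, the generator can be replaced by the necessary assumption $NP\not\subseteq P/poly$. For algorithms on strings of arbitrary length, in the sense of Williams, no advice is needed.

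We also prove \emph{unconditionally} that a property of the same density is useful against $P/poly$ infinitely often, if its test may use both randomness and $o(\log N)$ bits of advice.

Finally, we construct an oracle relative to which the exponent in our trade-off is optimal. In particular, no relativizing proof can remove the advice from the main result.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Razborov and Rudich~\cite{RR} observed that most known circuit lower bounds rest on a property of Boolean functions that is \emph{constructive} (easy to test from the truth table) and \emph{large} (shared by many functions). They proved that if $2^{k^\epsilon}$-hard pseudorandom number generators exist, then no such property excludes all functions in $P/poly$. Their argument applies whenever a fraction $2^{-poly(n)}$ of the functions on $n$ variables have the property, and it allows the test to be non-uniform.

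Williams~\cite{Williams} showed that constructivity cannot be avoided: $NEXP\not\subseteq P/poly$ is equivalent to the existence of a useful property that can be tested in polynomial time with $O(\log N)$ bits of advice, where $N=2^n$ is the length of the truth table. His theorem gives no guarantee of largeness, and the role of that condition is still under discussion~\cite{LRZ}.

Chow~\cite{Chow} asked how far largeness must be weakened before the barrier disappears. From a $2^{k^\epsilon}$-hard generator of size $O(k^c)$, he obtained a nearly linear-time property that separates $NP$ from $P/poly$ and has density $2^{-q(n)}$, where $q(n)=2^{(\log n)^e}$ and $e$ is any number greater than $1+c/\epsilon$. An argument of Vadhan, reported in the same paper, needs only that SAT requires circuits of size $2^{m^\beta}$, and lets $\log q(n)$ be any function that outgrows $(\log n)^{1/\beta}$. We know of no later improvement. A gap therefore remains between polynomial and quasi-polynomial~$q$. Vadhan's argument closes it only if SAT is fully exponentially hard. One can also close it by supplying a hard truth table of length $q(n)$ as advice, but that is more advice than any power of $\log N$.

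In this paper we close the gap under Chow's own assumption, with advice polynomial in $\log\log N$. For every $e>c/\epsilon$ and every explicit superpolynomial~$q$, we separate $NP$ from $P/poly$ by a property of density $2^{-q(n)}$ that can be tested in sublinear time with
\[
\max\{0,\ (\log n)^e-\log q(n)\}
\]
bits of advice. If $n^\delta$ bits are allowed, for an arbitrarily small $\delta>0$, then it suffices to assume $NP\not\subseteq P/poly$. So if that separation is true at all, it has an almost-natural proof of essentially the greatest density that Razborov and Rudich permit.

The main idea is that \emph{density $2^{-q}$ pays for $q$ bits of nondeterminism}. A property may require the first $q$ entries of a truth table to be a witness for some statement, and the test need only check the witness. We ask for a compressed description of a piece of a hard function. If such descriptions always had small circuits, then we could gather the circuits for neighboring pieces into a description of a larger piece, and continue until the whole function had a small circuit. Hence some piece has a short description but no easy one. The advice names that piece.

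This repeated compression is not ours. It uses the tree of Goldreich, Goldwasser, and Micali~\cite{GGM} in the way that Je\v{r}\'abek~\cite{Jerabek} and Korten~\cite{Korten} did, and it underlies several recent lower bounds~\cite{CHR,RW}. In Korten's reduction an $NP$ oracle finds the descriptions. Our observation is that the function being tested can carry them, so that only the address of a node has to be supplied. The result can be viewed as a nondeterministic form of the hardness condensation of Buresh-Oppenheim and Santhanam~\cite{BS}.

The same argument, combined with a known collapse theorem, gives an unconditional result: a property of the same density that has a randomized test with $n^\delta$ bits of advice and is useful against $P/poly$ infinitely often.

We should be clear about the role of the advice. For fully uniform tests on truth tables, we only lower Chow's exponent from $1+c/\epsilon$ to $c/\epsilon$, and that case of our construction is essentially Vadhan's. Section~\ref{sec:oracle} shows that a relativizing proof can do no better: relative to an oracle, the length of the advice plus $\log q(n)$ must exceed $(\log n)^e$ for any prescribed $e<c/\epsilon$. On the other hand, in Williams's model of algorithms on strings of arbitrary length, we reach every superpolynomial~$q$ with no advice.

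\section{Preliminaries}
\label{sec:background}

Logarithms are to base~$2$. A gate may compute any Boolean function of two inputs, and $\size(f)$ is the least positive number of gates in a circuit for~$f$. Fixing some variables of $f$ does not increase its size. The class $SIZE(s)$ consists of the sequences of functions of size $O(s(n))$, and $E=DTIME(2^{O(m)})$. For a language $L$, we write $L_m$ for its characteristic function on $\{0,1\}^m$.

We identify a function with its truth table, listed in lexicographic order. If $f$ has $n$ variables and $v$ is a string, then $f|_v$ is the function $z\mapsto f(vz)$. For $j\le n$ we write $f^{[j]}$ for $f|_{0^{n-j}}$, which is the function formed by the first $2^j$ entries of~$f$.

A function $q$ is \emph{superpolynomial} if $\log q(n)/\log n\to\infty$. It is \emph{explicit} if $\lfloor\log q(n)\rfloor$ can be computed in time polynomial in~$n$.

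The following terminology agrees with~\cite{Chow}.

\begin{definition}
A \emph{property} is a sequence $(C_n)$, where $C_n$ is a set of Boolean functions on $n$ variables. It has \emph{density} $\delta_n$ if $|C_n|\ge\delta_n2^{2^n}$ for all large~$n$. It is \emph{useful} against a class if no sequence $(f_n)$ in the class has $f_n\in C_n$ for infinitely many~$n$, and \emph{quasi-useful} if no sequence in the class has $f_n\in C_n$ for all large~$n$. It \emph{separates $NP$ from $P/poly$} if it is quasi-useful against $P/poly$ and there is a language $L\in NP$ with $L_n\in C_n$ for all large~$n$.
\end{definition}

A \emph{test} for $(C_n)$ is an algorithm that decides whether $f\in C_n$, given $n$, the truth table of~$f$, and an advice string that depends only on~$n$. Our tests read only a short initial segment of the table and take time $2^{o(n)}$. They therefore take nearly linear time even if $n$ must first be found by scanning the input.

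\begin{definition}
Let $0<\epsilon\le1$. Maps $G_k:\{0,1\}^k\to\{0,1\}^{2k}$ form a \emph{$2^{k^\epsilon}$-hard generator} if, for all large~$k$, no circuit of size less than $2^{k^\epsilon}$ distinguishes the output of $G_k$ on a uniform seed from a uniform string with advantage at least $2^{-k^\epsilon}$.
\end{definition}

We quote the barrier in the form of \cite[Theorem~1]{Chow}. We need it only to see that our densities are best possible.

\begin{theorem}[Razborov--Rudich]
\label{thm:RR}
Suppose that $SIZE(k^c)$ contains a $2^{k^\epsilon}$-hard generator, where $c\ge1$. If $d>1$ and $b>1+cd/\epsilon$, then no property of density greater than $2^{-n^d}$ that is decidable by circuits of size $2^{O(n)}$ is useful against $SIZE(n^b)$.
\end{theorem}

The proof treats each large $n$ separately, so it rules out quasi-useful properties as well.

Next we fix a way of describing circuits. For an integer $\lambda\ge5$, put
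\[
s(\lambda)=\lfloor 2^\lambda/(6\lambda)\rfloor .
\]
Suppose that $r\le2^{\lambda-1}$. A circuit with $r$ inputs and $s(\lambda)$ gates has at most $2^\lambda$ nodes. We describe it by listing, for each gate, four bits for its operation and $\lambda$ bits for each of its two predecessors. This takes $(2\lambda+4)s(\lambda)<2^\lambda$ bits, which we pad to length~$2^\lambda$. For a string $d$ of length $2^\lambda$, let $[d]$ be the function on $r$ variables computed at the last gate of the circuit that $d$ describes, or the zero function if $d$ is malformed. The following facts are immediate.

\begin{proposition}
\label{prop:describe}
The functions $[d]$ are exactly the functions on $r$ variables of size at most $s(\lambda)$. The map $(d,x)\mapsto[d](x)$ can be computed in time $2^{O(\lambda)}$, and hence by a circuit of size $2^{O(\lambda)}$. Some function on $\lambda$ variables has size greater than $s(\lambda)$.
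\end{proposition}

Finally, we need a hard language. Let $\langle G\rangle$ be a standard self-delimiting encoding of a multi-output circuit~$G$, at least as long as the number of inputs of~$G$. Let $\mathrm{RANGE}$ consist of the strings $\langle G\rangle\,y\,0^j$ such that $y$ is an output of~$G$. This language is $NP$-complete, and exhaustive search puts it in~$E$.

\begin{proposition}
\label{prop:range}
Suppose that $SIZE(k^c)$ contains a $2^{k^\epsilon}$-hard generator, where $c\ge1$, and let $0<\beta<\epsilon/c$. Then $\size(\mathrm{RANGE}_m)\ge2^{m^\beta}$ for all large~$m$.
\end{proposition}

\begin{proof}
Choose $\gamma$ with $\beta/\epsilon<\gamma<1/c$, and put $k=\lfloor m^\gamma\rfloor$. For $y\in\{0,1\}^{2k}$, the string $\langle G_k\rangle\,y$ has length $O(k^c\log k)$, which is at most $m$ when $m$ is large. So we can fix inputs in a circuit for $\mathrm{RANGE}_m$ to obtain a circuit that recognizes the range of~$G_k$. That circuit has advantage at least $1-2^{-k}$. Its size is therefore at least $2^{k^\epsilon}\ge2^{m^\beta}$.
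\end{proof}

\section{The main result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Suppose that $SIZE(k^c)$ contains a $2^{k^\epsilon}$-hard generator, where $c\ge1$, and fix $e>c/\epsilon$. For every explicit superpolynomial function~$q$, there is a property of density $2^{-q(n)}$ that is useful against $P/poly$ and separates $NP$ from $P/poly$. It has a deterministic test that runs in time $2^{O((\log n)^e)}$ and uses at most
\[
\max\{0,\ (\log n)^e-\log q(n)\}
\]
bits of advice.
\end{theorem}

When $q(n)\ge2^{(\log n)^e}$ there is no advice, and we recover Chow's theorem. At the other extreme we may take, for instance, $q(n)=n^{\lceil\log\log\log n\rceil}$. By Theorem~\ref{thm:RR}, no amount of advice would allow a polynomial~$q$.

The proof rests on a way of reading a short truth table as a description of a longer one. Call a triple of integers $(\lambda,r,m)$ \emph{admissible} if
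\[
5\le\lambda<r\le m\le2^{\lambda-1}.
\]
Here $m$ will be the number of variables of a hard function, $2^r$ the length of a witness, and $2^\lambda$ the length of a circuit description.

\begin{definition}
\label{def:unfold}
Fix an admissible triple, and let $w$ be a function on $r$ variables. For $r\le j\le m$, the \emph{unfolding} $U_j(w)$ is the following function on $j$ variables.
\begin{enumerate}
\item $U_r(w)=w$.
\item If $j>r$, put $t=\min\{r-\lambda,\ j-r\}$. Cut the truth table of $w$ into blocks of length $2^\lambda$, and call the first $2^t$ blocks $w^y$, for $y\in\{0,1\}^t$ in order. Then
\[
U_j(w)|_y=U_{j-t}([w^y])\qquad\text{for every }y\in\{0,1\}^t.
\]
\end{enumerate}
\end{definition}

Although an unfolding may be much longer than~$w$, each of its entries depends on only one chain of circuit descriptions.

\begin{lemma}
\label{lem:unfold}
The truth table of $U_j(w)$ can be computed from that of $w$ in time $2^{O(m)}$. Moreover, there is an absolute integer constant $K\ge1$ such that $\size(w)\le s(\lambda)$ implies $\size(U_j(w))\le2^{K\lambda}$.
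\end{lemma}

\begin{proof}
Both claims are clear if $j=r$. Otherwise, Definition~\ref{def:unfold} splits an input as $x=y_1\cdots y_hz$, where $1\le h\le m$ and $|z|=r$, and where the lengths of the $y_i$ depend only on $\lambda$, $r$, and~$j$. Put $d_1=w^{y_1}$ and $d_{i+1}=[d_i]^{y_{i+1}}$. Then $U_j(w)(x)=[d_h](z)$.

The bit of $d_{i+1}$ in position $p\in\{0,1\}^\lambda$ is
\[
[d_i]\bigl(0^{\,r-\lambda-|y_{i+1}|}\,y_{i+1}\,p\bigr).
\]
So $d_{i+1}$ is obtained from $d_i$ and $y_{i+1}$ by $2^\lambda$ uses of the evaluator in Proposition~\ref{prop:describe}. Carrying out this computation for every $x$ proves the first claim.

If $\size(w)\le s(\lambda)$, then $w=[d_0]$ for some $d_0$, and $d_1$ is obtained from $d_0$ in the same way. Hardwiring $d_0$ gives a circuit for $U_j(w)$ made of at most $m2^\lambda+1$ copies of the evaluator. Since $m\le2^\lambda$, its size is $2^{O(\lambda)}$.
\end{proof}

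The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:node}
Let $(\lambda,r,m)$ be admissible, and let $T$ be a function on $m$ variables with $\size(T)>2^{K\lambda}$. Then there is a string $v$ of length at most $m-r$ such that the equation
\begin{equation}
\label{eq:witness}
U_{m-|v|}(w)=T|_v
\end{equation}
has a solution~$w$, and every solution has size greater than $s(\lambda)$.
\end{lemma}

\begin{proof}
Call a string $v$ of length at most $m-r$ \emph{cheap} if (\ref{eq:witness}) has a solution of size at most $s(\lambda)$. By Lemma~\ref{lem:unfold}, the empty string is not cheap. Let $v$ be a longest string of length at most $m-r$ that is not cheap. We need only show that (\ref{eq:witness}) has a solution.

Put $j=m-|v|$. If $j=r$, then $w=T|_v$ is a solution. Otherwise, put $t=\min\{r-\lambda,\ j-r\}\ge1$. For each $y\in\{0,1\}^t$, the string $vy$ is longer than $v$ and has length at most $m-r$, so it is cheap. Hence there is a description $d_y$ with $U_{j-t}([d_y])=T|_{vy}$. The $2^t$ descriptions have total length $2^{t+\lambda}\le2^r$, so some $w$ has $w^y=d_y$ for all~$y$. By Definition~\ref{def:unfold}, this $w$ is a solution.
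\end{proof}

We can now define our property.

\begin{definition}
\label{def:summary}
Let $L$ be a language, let $(\lambda,r,m)$ be admissible with $m\le n$, and let $|v|\le m-r$. A function $f$ on $n$ variables \emph{summarizes} $L$, with parameters $(\lambda,r,m,v)$, if at least one of the following holds:
\begin{enumerate}
\item $U_{m-|v|}(f^{[r]})=L_m|_v$;
\item $f^{[m]}=L_m$.
\end{enumerate}
\end{definition}

The first condition supplies the density. The second is Vadhan's condition, and it supplies an explicit member. The two coincide when $r=m$.

\begin{lemma}
\label{lem:summary}
Fix $L\in E$. Let $(\lambda,r,m)$ be admissible, with $m\le n$ and $\size(L_m)>2^{K\lambda}$. Then there is a string $v$ of length at most $m-r$ for which the set $C_n$ of functions that summarize $L$ satisfies the following.
\begin{enumerate}
\item[(a)] $C_n$ contains at least a fraction $2^{-2^r}$ of all functions on $n$ variables.
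\item[(b)] Every member of $C_n$ has size greater than $s(\lambda)$.
\item[(c)] Given $(\lambda,r,m,v)$, membership of $f$ in $C_n$ can be decided from $f^{[m]}$ in time $2^{O(m)}$.
\item[(d)] $C_n$ contains the function that applies $L_m$ to the last $m$ bits of its input.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{lem:node}, with $T=L_m$. If $w$ solves (\ref{eq:witness}), then every $f$ with $f^{[r]}=w$ lies in~$C_n$. This proves~(a).

For (b), note that $f^{[r]}$ and $f^{[m]}$ are restrictions of~$f$. The first condition of Definition~\ref{def:summary} therefore gives $\size(f)\ge\size(f^{[r]})>s(\lambda)$, and the second gives $\size(f)\ge\size(L_m)>s(\lambda)$.

For (c), compute the truth tables of $L_m$ and $U_{m-|v|}(f^{[r]})$ and check the two conditions directly. The function in (d) satisfies the second condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
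Choose positive rationals $\beta<\epsilon/c$ and $e'<e$ with $\beta e'>1$. Since $\beta<1$, we have $e'>1$. Put
\[
m=\bigl\lfloor\lceil\log n\rceil^{e'}\bigr\rfloor,\qquad
r=\min\{m,\ \lfloor\log q(n)\rfloor\},\qquad
\lambda=\min\{r-1,\ \lfloor m^\beta/(2K)\rfloor\}.
\]
These numbers can be computed in time polynomial in~$n$. Each of $m$, $m^\beta$, and $\log q(n)$ is $\omega(\log n)$, and hence so is~$\lambda$. Thus, for large $n$, the triple is admissible and $m\le n$. By Proposition~\ref{prop:range},
\[
\size(\mathrm{RANGE}_m)\ge2^{m^\beta}>2^{K\lambda}.
\]

Let $C_n$ be the set given by Lemma~\ref{lem:summary} for $L=\mathrm{RANGE}$. By (a), the property $(C_n)$ has density $2^{-2^r}\ge2^{-q(n)}$. By (b), it is useful against $P/poly$, because $s(\lambda)$ is superpolynomial in~$n$. By (d), it contains the slices of a language in~$NP$. By (c), it can be tested in the stated time once $v$ is known.

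If $r=m$, then $v$ is empty and no advice is needed. Otherwise $r=\lfloor\log q(n)\rfloor$, and the advice is the string $v\,1\,0^{m-r-|v|}$. For large~$n$, its length is
\[
m-r+1\le m+2-\log q(n)\le(\log n)^e-\log q(n).\qedhere
\]
\end{proof}

The generator entered only through Proposition~\ref{prop:range}. If we allow somewhat more advice, then any superpolynomial lower bound will serve.

\begin{theorem}
\label{thm:minimal}
Fix $0<\delta<1$, and let $q$ be any superpolynomial function. If $EXP\not\subseteq P/poly$, then some property of density $2^{-q(n)}$ is quasi-useful against $P/poly$ and has a deterministic test that runs in time $2^{O(n^\delta)}$ with at most $n^\delta$ bits of advice. Only the advice, and not the algorithm, depends on~$q$. The property can be chosen to separate $NP$ from $P/poly$ if and only if $NP\not\subseteq P/poly$.
\end{theorem}

\begin{proof}
If $NP\not\subseteq P/poly$, let $L=\mathrm{RANGE}$. Otherwise let $L$ be any language in $E\setminus P/poly$; one exists by padding. Fix an integer $p>1/\delta$, and put $m=\lfloor n^{1/p}\rfloor$. Let $\lambda$ be the largest integer such that
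\begin{equation}
\label{eq:lambda}
\lambda+1\le\min\{m,\ \log q(n)\}\qquad\text{and}\qquad 2^{K\lambda}<\size(L_m),
\end{equation}
and put $r=\lambda+1$. If $(\lambda,r,m)$ is admissible, take $C_n$ from Lemma~\ref{lem:summary}. If not, let $C_n$ contain every function. The advice says which case holds, and in the first case it gives $\lambda$ and~$v$. This takes $O(m)=o(n^\delta)$ bits. The density and the running time follow from parts (a) and~(c) of the lemma.

Now fix an integer $d\ge2$. Since $L\notin P/poly$, there are infinitely many $m$ with $\size(L_m)>2^Km^{pdK}$. For every large such~$m$, take $n=m^p$. Then the integer $\lceil d\log n\rceil$ satisfies both conditions in~(\ref{eq:lambda}), so $\lambda\ge d\log n$. The triple is therefore admissible, and every member of $C_n$ has size greater than $s(\lambda)\ge n^{d-1}$. As $d$ was arbitrary, the property is quasi-useful against $P/poly$.

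If $L=\mathrm{RANGE}$, then part (d) of the lemma gives the required language in~$NP$. Conversely, a property that separates $NP$ from $P/poly$ shows that $NP\not\subseteq P/poly$.
\end{proof}

Williams~\cite{Williams} also considers algorithms that take strings $x$ of any length~$N$. One puts $n=\lceil\log N\rceil$ and lets $f_x$ be the function on $n$ variables whose truth table is $x$ followed by zeros. In this model we can use his device of reading the advice from the input length.

\begin{corollary}
\label{cor:uniform}
If $EXP\not\subseteq P/poly$, then there is a deterministic nearly linear-time algorithm, using no advice, with the following property. For every superpolynomial $q$ and every~$d$, there are infinitely many lengths $N$ at which it accepts at least a fraction $2^{-q(n)}$ of all strings, but no string $x$ with $\size(f_x)\le n^d$. Under the hypothesis of Theorem~\ref{thm:main}, there is such a length in $(2^{n-1},2^n]$ for every large~$n$.
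\end{corollary}

\begin{proof}
Use the test of Theorem~\ref{thm:minimal} with $\delta=1/2$, and encode its advice as an integer $a<2^{n-1}$. On input~$x$, put $a=N-2^{n-1}-1$ and run the test on $f_x$ with advice~$a$, rejecting if it exceeds its time bound. The test depends only on the first $2^m\le2^{n-1}$ entries of~$f_x$. So when $a$ is the correct advice, the fraction of strings accepted equals the density of~$C_n$, and $x$ is accepted exactly when $f_x\in C_n$. The first claim now follows from the proof of Theorem~\ref{thm:minimal}.

Under the hypothesis of Theorem~\ref{thm:main} we have $L=\mathrm{RANGE}$. Proposition~\ref{prop:range} then shows that the $\lambda$ defined by (\ref{eq:lambda}) is $\omega(\log n)$, so every large $n$ works.
\end{proof}

\section{An unconditional result}
\label{sec:unconditional}

The hypothesis of Theorem~\ref{thm:minimal} can be dropped if the test is allowed to toss coins. We use the following theorem of Babai, Fortnow, Nisan, and Wigderson~\cite{BFNW}.

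\begin{proposition}
\label{prop:BFNW}
If $EXP\subseteq P/poly$, then $EXP=MA$.
\end{proposition}

Dividing into cases according to whether this collapse occurs is a familiar step~\cite{BFT}, and Chen, Li, and Liang~\cite{CLL} have combined a related case analysis with short advice to obtain hard functions from Arthur--Merlin protocols. What matters here is that Merlin's message, like the witness of Section~\ref{sec:main}, can be stored in the truth table at little cost in density.

\begin{theorem}
\label{thm:unconditional}
Fix $0<\delta<1$, and let $q$ be any superpolynomial function. There is a randomized algorithm, running in time $2^{O(n^\delta)}$ with at most $n^\delta$ bits of advice, such that the following hold.
\begin{enumerate}
\item[(a)] For all large~$n$, at least a fraction $2^{-q(n)}$ of the functions on $n$ variables are accepted with probability at least $2/3$.
\item[(b)] For every $d$ there are infinitely many $n$ such that every function on $n$ variables of size at most $n^d$ is accepted with probability at most $1/3$.
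\end{enumerate}
\end{theorem}

\begin{proof}
If $EXP\not\subseteq P/poly$, use the deterministic test constructed for Theorem~\ref{thm:minimal}.

Suppose instead that $EXP\subseteq P/poly$. Let $H$ be the set of truth tables $w$, on any number $j\ge5$ of variables, with $\size(w)>s(j)$. Then $H\in coNP$, so $H\in MA$ by Proposition~\ref{prop:BFNW}. Hence there are an integer $b\ge1$ and a randomized polynomial-time verifier $V$ with the following behavior on tables $w$ of length~$2^j$. If $w\in H$, then $V(w,\pi)$ accepts with probability at least $2/3$ for some $\pi$ of length $2^{bj}$. If $w\notin H$, then $V(w,\pi)$ accepts with probability at most $1/3$ for every such~$\pi$.

The advice is the largest $j$ with $bj+1\le\min\{\log q(n),\ n^\delta\}$. Given~$f$, the algorithm takes $w$ to be the first $2^j$ entries of $f$ and $\pi$ to be the next $2^{bj}$ entries, and it runs $V(w,\pi)$. This takes time $2^{O(n^\delta)}$.

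By Proposition~\ref{prop:describe}, the set $H$ contains a table of length~$2^j$. So some setting of the first $2^j+2^{bj}\le q(n)$ entries of $f$ is accepted with probability at least $2/3$, which proves~(a). If $\size(f)\le s(j)$, then $w=f^{[j]}$ is not in~$H$, and $f$ is accepted with probability at most $1/3$. Since $j=\omega(\log n)$, this proves~(b).
\end{proof}

Randomized tests of this kind are still subject to the barrier. One can reduce the error below $2^{-2^n}$ by repetition and then fix the coins, obtaining a circuit to which Theorem~\ref{thm:RR} applies. So a polynomial $q$ is again impossible if hard generators exist. Note also that removing the randomness from Theorem~\ref{thm:unconditional} would prove $NEXP\not\subseteq P/poly$, by \cite[Theorem~1.1]{Williams}.

\section{A relativization barrier}
\label{sec:oracle}

We now show that the trade-off in Theorem~\ref{thm:main} is not an accident of our construction. In this section an oracle is a pair of families of finite functions. A circuit may use these functions as gates, each gate costing the number of its input and output wires, and a machine must write out its queries. The proof of Theorem~\ref{thm:main} holds relative to any such oracle, with only the constants in $s(\lambda)$ and $K$ changed.

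\begin{theorem}
\label{thm:oracle}
Fix $0<\epsilon<1\le c$ and $1\le e<c/\epsilon$, and put $Q(x)=2^{(\log x)^e}$. There is an oracle relative to which both of the following hold.
\begin{enumerate}
\item[(a)] $SIZE(k^c)$ contains a $2^{k^\epsilon}$-hard generator.
\item[(b)] Let $(C_n)$ have a deterministic test that runs in time $2^{O(n)}$ with at most $(\log n)^e$ bits of advice. Then for every large~$n$, either $C_n$ contains less than a fraction $2^{-Q(n)}$ of all functions, or it contains a function of size $O(n^3)$.
\end{enumerate}
\end{theorem}

We make functions easy by storing them at long addresses in the oracle, a method that goes back to Wilson~\cite{Wilson}. Buresh-Oppenheim and Santhanam~\cite{BS} proved a related lower bound on advice for relativizing hardness condensers. The point of the argument below is that a random member of a set of density $2^{-Q}$ reveals only about $Q$ bits about the generator, however long its truth table may be.

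Put $\kappa=\lceil k^c\rceil$. The oracle consists of functions
\[
R_k:\{0,1\}^\kappa\times\{0,1\}^k\to\{0,1\}^{2k}
\qquad\text{and}\qquad
F_n:\{0,1\}^{n^3}\times\{0,1\}^n\to\{0,1\}.
\]
The $R_k$ are chosen uniformly and independently. We call $F_n(u,\cdot)$ a \emph{slot of level~$n$}. Initially every slot is unused and identically zero. A function written in a slot of level $n$ has size $O(n^3)$.

List all oracle machines as $M_1,M_2,\ldots\,$, and make each one reject after $2^{n^2}$ steps on a truth table of length~$2^n$. Let $n_0\ge2$ be a large constant depending only on~$e$. For $n\ge n_0$, a \emph{task of level~$n$} is a triple $(n,i,z)$, where $i\le n$ and $z$ is a string of length at most $(\log n)^e$. There are at most $2nQ(n)$ tasks of level~$n$. Order all tasks by level, breaking ties in a fixed way.

At any moment a task may hold a \emph{record}, consisting of a function and a computation that accepts it. The task $(n,i,z)$ is \emph{open} if it holds no record and if, under the current oracle, $M_i$ with advice $z$ accepts at least a fraction $2^{-Q(n)}$ of the functions on $n$ variables. As long as some task is open, we serve the first open task, as follows.
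\begin{enumerate}
\item Choose $f$ uniformly among the accepted functions, and record $f$ with its computation.
\item Write $f$ in the first unused slot of level $n$ that is not queried in any record of level at most~$n^{4/3}$.
\item Erase every record whose computation queried that slot.
\end{enumerate}
Observe that a record, for as long as it survives, is a correct computation under the current oracle.

\begin{lemma}
\label{lem:process}
For every choice of the $R_k$, the second step is always possible, and for every $x\ge1$ there are at most $Q(x)^{20}$ writes at levels up to~$x$. The limiting oracle satisfies part~(b) of Theorem~\ref{thm:oracle}.
\end{lemma}

\begin{proof}
Consider any finite part of the run, and let $B(x)$ be one more than the number of writes in it at levels up to~$x$. A record of level $n$ can be erased only by a write at a level below $n^{3/4}$. So a task of level at most $x$ is served at most $B(x^{3/4})$ times. For $x\ge2$ we have $Q(x)\ge x\ge2$, and therefore
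\[
B(x)\le1+2x^2Q(x)B(x^{3/4})\le Q(x)^5B(x^{3/4}).
\]
Also $B(x)=1$ for $x<2$, and $Q(x^{3/4})\le Q(x)^{3/4}$. Induction gives $B(x)\le Q(x)^{20}$.

The number of slots of level $n$ that are excluded in the second step is thus at most
\[
Q(n)^{20}+2n^{8/3}\,Q(n^{4/3})\,2^{n^{8/3}}.
\]
This is less than $2^{n^3}$ when $n\ge n_0$, so a slot is always available.

Each level changes only finitely often, so the oracle has a limit. Fix a task. From some moment on, neither it nor any earlier task is served, and no slot that its machine can query changes. From then on the task is not open, since otherwise it would be the first open task. So either its machine accepts less than a fraction $2^{-Q(n)}$ of the functions under the limiting oracle, or it holds a permanent record. In the latter case the machine accepts a function stored in a slot.

A test as in part~(b), together with its advice, agrees with some task of level $n$ for every large~$n$. This proves the lemma.
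\end{proof}

It remains to find a generator. Put $S=2^{k^\epsilon}$. Say that $R_k$ is \emph{broken} if for every $\alpha\in\{0,1\}^\kappa$, some oracle circuit of size less than $S$ distinguishes the output of $R_k(\alpha,\cdot)$ from uniform with advantage at least~$1/S$. We first bound the probability of this event when the rest of the oracle does not depend on~$R_k$. The proof uses the standard moment method for random oracles; see, for example,~\cite{Impagliazzo}.

\begin{lemma}
\label{lem:random}
Let $k$ be large, and fix all the oracle functions other than $R_k$ arbitrarily. Then a uniformly random $R_k$ is broken with probability at most $2^{-2^\kappa}$.
\end{lemma}

\begin{proof}
Fix a family $(D_\alpha)$, each member of which is a circuit of size less than $S$ or the negation of one. Consider the following round of a game. We choose $\alpha$ and $x$ uniformly and toss a coin. On heads we give $R_k(\alpha,x)$ to $D_\alpha$, and on tails we give it a uniform string. The round is won if $D_\alpha$ answers $1$ on heads or $0$ on tails. For a fixed $R_k$, the probability of winning is $(1+\Delta)/2$, where $\Delta=\Delta(R_k)$ is the average over $\alpha$ of the signed advantage of~$D_\alpha$.

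Play $J=\lfloor2^{\kappa+k}/(8S^2)\rfloor$ independent rounds with the same random $R_k$, sampling its values only when they are needed. Condition on all the rounds before a given one. They have sampled at most $2SJ$ values. Compare the heads and tails runs of the given round, using the same $\alpha$ and~$x$. If $(\alpha,x)$ has not been sampled, then we may couple the runs so that $D_\alpha$ receives the same uniform string in both. They then agree unless $D_\alpha$ queries $(\alpha,x)$. In the tails run, $x$ is independent of everything that $D_\alpha$ sees. So the runs differ with probability at most
\[
\frac{2SJ}{2^{\kappa+k}}+\frac{S}{2^k}\le\frac1{2S},
\]
where we have used $\epsilon<1$. The conditional probability of winning the round is therefore at most $(1+1/(2S))/2$.

Computing the probability of winning all $J$ rounds in two ways, we obtain
\[
\mathbb{E}\bigl[(1+\Delta)^J\bigr]\le\Bigl(1+\frac1{2S}\Bigr)^J.
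\]
By Markov's inequality,
\[
\Pr[\Delta\ge1/S]\le\Bigl(1-\frac1{2S+2}\Bigr)^J\le\exp\Bigl(-\frac{2^{\kappa+k}}{64S^3}\Bigr).
\]
If $R_k$ is broken, then some family has $\Delta\ge1/S$. For large $k$ there are at most $2^{2^\kappa S^2}$ families. Since $S^5=2^{o(k)}$, the union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
By Lemma~\ref{lem:process}, only part (a) remains. Fix a large~$k$. A circuit of size less than $S$ can use $F_n$ only for $n\le S$. These functions are determined by the \emph{history}, by which we mean the chronological list of writes at levels up to~$S$. A possible history has the form
\[
h=\bigl((n_1,u_1,f_1),\ldots,(n_t,u_t,f_t)\bigr),\qquad t\le Q(S)^{20},
\]
where each triple gives a level, an address, and the function written there.

A function written at level $n$ is drawn uniformly from a set of at least $2^{2^n-Q(n)}$ functions. So, whatever has happened before, it takes any given value with probability at most $2^{Q(n)-2^n}$. It follows that for every fixed choice of all the functions $R_1,R_2,\ldots\,$, the history equals $h$ with probability at most
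\[
W(h)=\prod_{j=1}^t2^{Q(n_j)-2^{n_j}}.
\]
This bound does not depend on the choice of $R_1,R_2,\ldots\,$. Applying Lemma~\ref{lem:random} to the oracle determined by each fixed~$h$, we find that
\[
\Pr[R_k\text{ is broken}]\le2^{-2^\kappa}\sum_hW(h).
\]

A triple has at most $S$ possible levels and at most $2^{S^3}$ possible addresses, and the sum over its function cancels the factor $2^{-2^{n_j}}$. Since $S\le Q(S)$,
\[
\sum_hW(h)\le\sum_{0\le t\le Q(S)^{20}}\bigl(S\,2^{S^3+Q(S)}\bigr)^t\le2^{Q(S)^{25}}.
\]
Now $Q(S)^{25}=2^{25k^{\epsilon e}}$, which is at most $2^{\kappa-1}$ for large $k$ because $\epsilon e<c$. Hence $R_k$ is broken with probability at most $2^{-2^{\kappa-1}}$.

By the Borel--Cantelli lemma, almost surely only finitely many $R_k$ are broken. Fix such an outcome. For every large $k$ there is then an $\alpha_k$ for which $G_k=R_k(\alpha_k,\cdot)$ is $2^{k^\epsilon}$-hard. Hardwiring $\alpha_k$ gives a circuit for $G_k$ of size $O(\kappa+k)=O(k^c)$.
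\end{proof}

\section{Final remarks}

Theorems~\ref{thm:main} and~\ref{thm:oracle} together identify what a relativizing proof can extract from a hard generator. The advice length and $\log q(n)$ can be traded against each other bit for bit, and the critical exponent for their sum is $c/\epsilon$. In particular, Chow's quasi-polynomial cannot be avoided by such a proof when the test is uniform, but it can when the test has very little advice. Whether a non-relativizing argument gives a uniform test for every superpolynomial~$q$ remains open.

Our properties do not suggest a way to prove $NP\not\subseteq P/poly$, since their usefulness is derived from a lower bound that is assumed. Their message is about the barrier. By Theorem~\ref{thm:minimal}, an argument that excluded properties of density $2^{-q(n)}$, for even one superpolynomial~$q$, and that applied to tests with a little advice, would show that $EXP\subseteq P/poly$. By Theorem~\ref{thm:unconditional}, no such argument can cover randomized tests as well.

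Finally, there is a gap between Theorem~\ref{thm:minimal} and Williams's equivalence. The lower bound $EXP\not\subseteq P/poly$ gives a dense, quasi-useful property with a deterministic test and logarithmic advice, and any such property gives $NEXP\not\subseteq P/poly$. It would be interesting to know whether the second lower bound already suffices.

\end{document}
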